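\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
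\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\rU}{U}
\DeclareMathOperator{\rk}{rk}

\title[Rational flags and Mordell--Weil ranks]
{Rational flags on abelian varieties of Picard type\\ and Mordell--Weil ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Ramakrishnan bounded the exponent $r$ of a rational flag in $A[\ell^r]$, for $A$ a non-CM abelian $3$-fold of Picard type over a fixed number field, when $\ell$ is inert and a quadratic character attached to $A$ is trivial. We allow every $\ell$ and every character, with a bound depending on the character only through its number of ramified places. For $A$ without extra endomorphisms we bound $r$ by a linear function of the rank of one elliptic curve, over ground fields of any degree. For half of the discriminants this bound is also independent of $\ell$. There are analogues in every dimension.
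\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

By a theorem of Manin \cite{manin}, a cyclic isogeny of degree $\ell^r$ between non-CM elliptic curves over a number field $k$ has $r$ bounded in terms of $\ell$ and $k$. Cadoret and Tamagawa \cite{CT1,CT2} extended this to abelian schemes over curves (see also \cite{JSX}). Dimitrov and Ramakrishnan \cite{DR} then treated a two-dimensional base, a Picard modular surface. Their bound comes from Faltings' theorem on subvarieties of abelian varieties, and its dependence on $\ell$ and $k$ is not controlled. We use a different method, which removes the restriction on $\ell$, shows that $k$ enters only through a Mordell--Weil rank, and works over bases of any dimension.

Fix an imaginary quadratic field $M\subset\Qb\subset\C$ of discriminant $-D$, with ring of integers $\cO$, and an elliptic curve $E$ over a number field with complex multiplication by $\cO$. Let $g=n+1\geqslant 3$. An abelian $g$-fold of {\it Picard type} over $k\supset M$ is a principally polarized abelian variety $A$ of dimension $g$ over $k$, with an action of $\cO$ over $k$ of signature $(n,1)$, on which the Rosati involution is complex conjugation. For a non-CM $3$-fold the condition on the signature is automatic, up to conjugating the action. We call $A$ {\it Hodge generic} if $\End(A_{\bar k})=\cO$. For $g=3$ this means geometrically simple and non-CM.

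The Tate module $T_\ell A$ is a hermitian module over $\cO_\ell=\cO\otimes\Z_\ell$. A {\it line} in it is a direct factor which is free of rank one. A {\it flag} is a pair $W\subset W^\perp$, where $W$ is an isotropic direct factor containing a line. We say that $A[N]$ contains a $k$-rational flag if, for each $\ell\mid N$, there is such a $W$ whose image in $T_\ell A/N$ is $\Gal_k$-stable. If $g=3$ and $W$ is a line, the flag is called {\it full}. As in \cite{DR}, the existence of a rational full flag means that the Galois image lies in a Borel subgroup.

Suppose that $D$ and $g$ are odd. For $\fp$ above $p\mid D$, the Galois action on $A[\fp]$ gives a homomorphism $\Gal_k\to\mathrm{PGO}(g,\F_p)=\SO(g,\F_p)$. Composing with the spinor norm and multiplying over $p\mid D$ gives a character $\varepsilon_A:\Gal_k\to\{\pm1\}$, which for $g=3$ is the character $\varepsilon_{A,D}$ of \cite{DR}. We write $k(\varepsilon_A)$ for the field it cuts out.

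\begin{theoremletter}\label{A}
Let $D>3$ be odd. Given a number field $k\supset M$, any prime $\ell$ and an integer $s\geqslant0$, there is an integer $r=r(\ell,k,s)$ with the following property. If $A$ is a non-CM abelian $3$-fold of Picard type over $k$ and $\varepsilon_A$ ramifies at no more than $s$ places, then $A[\ell^r]$ contains no $k$-rational full flag.

For Hodge generic $A$ one can take $r=c\cdot(1+s)$ with $c=c(\ell,k)$, and $c$ is independent of $\ell$ if $D\equiv3\pmod 8$.
\end{theoremletter}

The main theorem of \cite{DR} is the first assertion for $\ell$ inert and $\varepsilon_A$ trivial. Our main result explains the dependence on $k$. In it the field $k$ is allowed to vary, and need not even have finite degree.

\begin{theoremletter}\label{B}
Let $D>3$ be odd and let $\ell$ be any prime. There are a number field $k_0$ and a constant $c$, depending only on $M$ and $\ell$, with the following property. If $k_0\subset k\subset\Qb$, if $A$ is a Hodge generic abelian $3$-fold of Picard type over $k$, and if $A[\ell^r]$ contains a $k$-rational full flag, then
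\[ r\leqslant c\cdot\bigl(1+\rk E(k(\varepsilon_A))\bigr).\]
If $D\equiv 3\pmod 8$, then $k_0$ and $c$ depend only on $M$.
\end{theoremletter}

Theorem~\ref{B} implies the second assertion of Theorem~\ref{A} by a $2$-descent. Enlarge the number field $k$ so that it contains $k_0$ and $E[2]$ is rational over it. Let $k'/k$ be a Galois extension of $2$-power degree, ramified at no more than $s$ places. Let $S$ consist of these places, those above $2\infty$ and those of bad reduction for $E$. The Galois group of the maximal pro-$2$ extension of $k$ unramified outside $S$ has at most $c(k)+s$ generators. Its subgroup $H$ fixing $k'$ therefore has at most $[k':k](c(k)+s)$ generators. Since $E(k')/2E(k')$ embeds in $\Hom(H,E[2])$, we get
\begin{equation}\label{descent}
\rk E(k')\leqslant 2\,[k':k]\,(c(k)+s).
\end{equation}
It remains to take $k'=k(\varepsilon_A)$.

In higher dimension, and for all primes at once, we have the following. Let $\Omega(N)$ be the number of prime factors of $N$, counted with multiplicity.

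\begin{theoremletter}\label{C}
Let $A$ range over Hodge generic abelian $g$-folds of Picard type.
\begin{enumerate}
\item For any $M$ there are an integer $N_0$, a number field $k_0$ and a constant $c$, depending only on $M$ and $g$, such that if $A$ is defined over $k$, with $k_0\subset k\subset\Qb$, and $A[N^2]$ contains a $k$-rational flag, then
\[\Omega(N)\leqslant c\cdot\bigl(1+\rk E(k(A[N_0]))\bigr).\]
\item If $g$ is odd, $D>3$ and $D\equiv3\pmod 8$, the same holds with $k(\varepsilon_A)$ in place of $k(A[N_0])$.
\item Let $D>3$ be odd and let $k\supset M$ be a number field. If $A/k$ is semi-stable outside a set of $s$ places and $A[\ell^r]$ contains a $k$-rational flag with $W$ a line, then $r\leqslant c(\ell,k,g)\cdot(1+s)$.
\end{enumerate}
\end{theoremletter}

For $g\geqslant4$ it would not suffice to exclude CM varieties, since a factor $E^2$ provides flags of every level prime to $D$.

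Here is the idea of the proofs. A flag in $A[N^2]$ gives abelian varieties $A_t$ of Picard type, isogenous to $A$ and indexed by the divisors $t$ of $N$. Let $f$ be {\it any} non-constant map from the moduli space to $E$. Theorem~\ref{rank} says that the points $f(A_t)$ generate a group whose rank grows linearly with $\Omega(N)$. For $N$ a prime power this is optimal up to the constant, as there are only $\Omega(N)+1$ points. A single holomorphic $1$-form is therefore enough, where \cite{DR} needs three. In \S\ref{s:weil} we produce one at the required levels from the Weil representation.

If the rank is small, the box principle gives combinations of the $f(A_t)$ of very small height. We deduce that the moduli points of the $A_t$ lie on proper subvarieties whose degree, height and field of definition are polynomially bounded. We then lower the dimension of these subvarieties, one step at a time, by intersecting them with each other's Hecke translates, until nothing is left. Since all estimates are polynomial, the sizes of the primes dividing $N$ cancel out.

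Playing many maps to an abelian variety against its rank is the method of Dem'janenko \cite{demjanenko}, which Manin used for curves. Its combination with the box principle is familiar from bounded height theorems such as Habegger's \cite{habegger}. Intersecting with Hecke translates goes back to Edixhoven and Yafaev \cite{EY}. For modular curves and a {\it fixed} isogeny class, finiteness results in the direction of Theorem~\ref{rank} were obtained in \cite{BP,baldi,dill,PT}. At levels deep enough for the Albanese map to be an immersion \cite{eyssidieux}, one could instead count the $A_t$ by R\'emond's theorem \cite{remond}, but that count is exponential in the rank.

We have not been able to remove $s$ from Theorem~\ref{A}. Our proof does so if the quadratic twists of $E$ over any given number field have bounded rank. The Bombieri--Lang conjecture would also do so, as it bounds the number of points on Siegel varieties of large level in terms of the degree of the field (see \cite[\S2]{turcas}). A proof of that conjecture was announced in December 2026 \cite{openai}; we have not examined it and make no use of it. Bounds obtained in that way depend on $[k:\Q]$, whereas those of Theorems~\ref{B} and \ref{C}(i)--(ii) do not.

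\section{Levels for Weil representations of $\rU(n,1)$}\label{s:weil}

Let $V$ be a hermitian space over $M$ of signature $(n,1)$, with form $(x,y)$ linear in $x$, and let $L\subset V$ be a self-dual $\cO$-lattice. Let $\cH$ be the ball of negative lines in $V\otimes\R$, and let $\Gamma(L,a)$ be the kernel of $\rU(L)\to\Aut(L/aL)$. For $a\geqslant3$ it is torsion-free and contained in $\SU(V)$. Put $\delta=\sqrt{-D}$. Then $L$ is also self-dual for the alternating form $\Tr(\delta^{-1}(x,y))$.

Fix a character $\psi$ of $\A/\Q$ with $\ker\psi_p=\Z_p$ for all $p$, and a conjugate-symplectic Hecke character $\lambda$ of $M$. Let $\cS_p$ be the irreducible smooth representation of the Heisenberg group $V_p\times\Q_p$ with central character $\psi_p$. The group $\rU(V_p)$ acts on it by the Weil representation attached to $\lambda$ (see \cite{MVW,kudla}). The words {\it even} and {\it odd} refer to the involution $\phi(x)\mapsto\phi(-x)$ of a Schr\"odinger model, which commutes with $\rU(V_p)$.

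{\it In \S\ref{ss:lattice} and \S\ref{ss:parity} we assume that $D$ is odd.}

\subsection{The lattice vector}\label{ss:lattice}
As $\delta\equiv1\pmod 2$, the elements $[x,\frac12(x,x)]$ with $x\in L_p$ form a subgroup of the Heisenberg group modulo $\Z_p$. This subgroup fixes a unique line $\C\phi_p\subset\cS_p$. The group $\rU(L_p)$ acts on that line by a character, whose restriction to $\SU(L_p)$ we call $\xi_p$.

We will use the mixed model. If $e$ generates an isotropic line of $L_p$, then $L_p=\cO_pe\oplus L^0\oplus\cO_pe'$, with $e'$ isotropic, $(e,e')=1$, and $L^0$ orthogonal to $e$ and $e'$. Let $\cS^0$ be the Weil representation attached to $L^0\otimes\Q$, with lattice vector $\phi^0$. Then $\cS_p$ is the space of Schwartz functions $M_p\to\cS^0$, and $\phi_p=\mathbf 1_{\cO_p}\cdot\phi^0$. The element acting by $\alpha\in\cO_p^\times$ on $e$, by $\beta$ on $L^0$ and by $\bar\alpha^{-1}$ on $e'$ sends $\phi$ to
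\begin{equation}\label{levi}
x\longmapsto\lambda_p(\alpha)\,\beta\cdot\phi(\bar\alpha x).
\end{equation}
An element of the unipotent radical of the stabilizer of $M_pe$ acts on the value $\phi(x)$ through an element of the Heisenberg group of $L^0\otimes\Q$. That element tends to $1$ as $x\to0$, uniformly on compact subsets of the radical.

For $g=3$ the next lemma is a variant of results of \cite[\S\S1.3--1.4]{DR}, where the role of the index two subgroup at $p\mid D$ is credited to Gross.

\begin{lemma}\label{lattice}
The character $\xi_p$ is trivial if $p\nmid D$. If $p\mid D$, it is the spinor norm of the reduction in $\SO(L/\fp L)$. The vector $\phi_p$ is even, unless $p=2$, $D\equiv3\pmod8$ and $g$ is odd, in which case it is odd.
\end{lemma}

\begin{proof}
If $p\nmid D$, then $\SU(L_p)$ is generated by its root subgroups. As $g\geqslant3$, these lie in the commutator subgroup of $\rU(L_p)$, so $\xi_p=1$.

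Let $p\mid D$. Being perfect, $\SU(V_p)$ acts through the two-fold metaplectic group. As $p$ is odd, the inverse image of $\mathrm{Sp}(L_p)$ in that group acts on $\phi_p$ by signs. Hence $\xi_p^2=1$. The map $\SU(L_p)\to\SO(L/\fp L)$ is onto with pro-$p$ kernel, and the kernel of the spinor norm is generated by elements of $p$-power order. So $\xi_p$ is either trivial or the spinor norm. It is non-trivial by \eqref{levi}, applied with $\beta=1$ and $\alpha\in\Z_p^\times$ a non-square.

For odd $p$ the vector $\phi_p$ is the characteristic function of a lattice in a Schr\"odinger model, so it is even. As for theta characteristics, the parity of $\phi_2$ is the Arf invariant of the form $(x,x)$ on $L/2L$. If $2$ splits, this form is hyperbolic. If $2$ is inert, it is a sum of $g$ anisotropic planes.
\end{proof}

\subsection{Changing the parity}\label{ss:parity}
Let $P\subset\SU(L_\ell)$ be the stabilizer of an isotropic line $\cO_\ell e$, and let $\alpha:P\to\cO_\ell^\times$ give the action on it.

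\begin{lemma}\label{parity}
For every character $\nu$ of $\cO_\ell^\times$, the space $\cS_\ell$ contains an eigenvector of $P$ with character $\xi_\ell\cdot(\nu\circ\alpha)$, whose parity is $\nu(-1)$ times that of $\phi_\ell$. If $g=3$, it contains both even and odd eigenvectors with character $\xi_\ell$.
\end{lemma}

\begin{proof}
Given $0\ne v\in\cS^0$, let $\phi$ be supported on $\ell^j\cO_\ell^\times$, with $\phi(\ell^jx)=\nu(\bar x)v$ for $x\in\cO_\ell^\times$. For $j$ large it is fixed by the unipotent radical of $P$, on which $\xi_\ell$ is trivial by Lemma~\ref{lattice}. Taking $v=\phi^0$ and comparing with $\phi_\ell$ in \eqref{levi} gives the first claim.

If $g=3$, then $\rU(L^0)$ is abelian and has eigenvectors $v$ of either parity. The map $\alpha$ identifies the Levi factor of $P$ with $\cO_\ell^\times$, so for each such $v$ exactly one $\nu$ gives $\phi$ the character $\xi_\ell$. The element with $\alpha=-1$ has $\beta=1$, so $\nu(-1)$ does not depend on $v$. Thus the parity of $\phi$ changes with that of $v$.
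\end{proof}

\subsection{Maps to the elliptic curve}
For $D$ odd put $\xi=\prod_{p\mid D}\xi_p:\SU(L)\to\{\pm1\}$. For an isotropic line $W\subset L_\ell$, let $\Gamma_W(\ell^b)\subset\SU(L)$ be the stabilizer of its image in $L/\ell^bL$. This group acts on that image by a character $\alpha$ with values in $(\cO/\ell^b)^\times$.

\begin{prop}\label{maps}
There is a non-constant algebraic morphism $\Gamma\backslash\cH\to E$ in each of the following cases.
\begin{enumerate}
\item $D$ is arbitrary and $\Gamma=\Gamma(L,N_0)$, with $N_0$ sufficiently divisible.
\item $D>3$, $D\equiv3\pmod8$, $g$ is odd and $\Gamma=\ker\xi$.
\item $D>3$ is odd, $g=3$ and $\Gamma=\Gamma_W(\ell^b)\cap\ker\xi$.
\item $D>3$ is odd and $\Gamma$ is the kernel of $\xi\cdot(\nu\circ\alpha)$ on $\Gamma_W(\ell^b)$, for a character $\nu$ of $2$-power order depending only on $M$, $g$ and $\ell$.
\end{enumerate}
Here $W$ is arbitrary and $b$ is large enough in terms of $L$ and $\ell$.
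\end{prop}

\begin{proof}
We use the following description of $\rH^1$, due in this form to Liu \cite[Thm.~1.1, Prop.~4.13]{liu}, after Shimura \cite{shimura} and, for $g=3$, Gelbart and Rogawski \cite{GeR}. Let $X_K$ be the toroidal compactification of the Shimura variety of $\rU(V)$ of level $K$. For a suitable $\lambda$ of weight one and every character $\chi$ of $\A^1_{M,f}/M^1$, the maximal quotient $\cS_\chi$ of $\cS=\bigotimes'_p\cS_p$ with central character $\chi$ is non-zero and occurs in $\varinjlim_K\rH^1(X_K,\C)$. Moreover the Albanese variety of $X_K$ is isogenous to a product of CM abelian varieties with reflex field $M$, hence over $\Qb$ to a power of $E$.

The components of $X_K$ are Galois conjugate. So if $\cS_\chi^K\ne0$, each of them has a non-constant map to $E$. (If $K$ is not neat, take the trace of a suitable map defined at a neat level.) This proves (i).

The archimedean vector in this construction is fixed by the center. It is odd, being a linear form times the Gaussian: classically, the $1$-forms are gradients of odd theta functions. The element $-1\in\rU(V)$ acts on the adelic Weil representation as the parity involution, since the two are proportional and both preserve the theta distribution. Hence $-1$ acts trivially on the odd vectors of $\cS$.

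In each of the cases (ii)--(iv) there is an odd pure tensor $\phi\in\cS$ whose factors are eigenvectors for the relevant local groups, and which is fixed by $\Gamma$. In case (ii) take $\bigotimes\phi_p$, by Lemma~\ref{lattice}. In cases (iii) and (iv) replace $\phi_\ell$ by a vector from Lemma~\ref{parity}, noting for (iv) that both values of $\nu(-1)$ are attained by characters of $2$-power order. By smoothness, this vector remains an eigenvector for the stabilizer of $W$ modulo $\ell^b$, with the stated character, when $b$ is large. By compactness of the set of lines, one $b$ serves for all $W$.

We may assume that the central subgroup $\widehat\cO^1$ acts on $\phi$ by a character. This character is trivial on $\widehat\cO^1\cap M^1=\{\pm1\}$, so it extends to some $\chi$ as above. If $p$ is not split, the $\chi_p$-quotient of $\cS_p$ is the $\chi_p$-eigenspace. If $p$ is split, then up to twist $\cS_p$ is the Schwartz space of $\Q_p^g$, and its $\chi_p$-quotient is a space of homogeneous functions on $\Q_p^g\smallsetminus\{0\}$. In both cases the quotient contains every $\rU(L_p)$-type of $\cS_p$ with central character $\chi_p|_{\cO_p^1}$. So $\cS_\chi$ has a non-zero vector fixed by $\Gamma$, and we take for $K$ its stabilizer in $\rU(\widehat L)$.
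\end{proof}

\section{Isogenies between abelian varieties of Picard type}

\subsection{Moduli}\label{ss:moduli}
Fix $N_0\geqslant3$. Let $Y$ be the fine moduli scheme over $M$ of abelian $g$-folds of Picard type with an $\cO$-linear isomorphism $\eta:(\cO/N_0)^g\to A[N_0]$. It is smooth of dimension $n$. For $A$ over $\C$, the polarization makes $L=\rH_1(A,\Z)$ a self-dual hermitian lattice of signature $(n,1)$, for one choice of the sign of $\delta$. There are finitely many such $L$ up to isometry. The components of $Y(\C)$ correspond to the isometry classes of pairs $(L,\eta)$, and each pair gives a uniformization
\[u_{L,\eta}:\cH\longrightarrow\Gamma(L,N_0)\backslash\cH\subset Y(\C).\]

Fix a finite set $\cF$ of non-constant morphisms over $\Qb$, each from a component of $Y$ to $E$. Let $k_0$ be a number field over which $E$, the components of $Y$ and the members of $\cF$ are defined.

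{\it From here to the end of \S\ref{ss:rank}, the letter $c$ denotes positive constants, not always the same, depending only on $M$, $g$, $N_0$, $\cF$, $k_0$ and the projective embeddings fixed in \S\ref{ss:heights}.}

\subsection{The lattices attached to a flag}\label{ss:chain}
Let $A$ be of Picard type over $\Qb$, let $L=\rH_1(A(\C),\Z)$ and $V=L\otimes\Q$, and let $x\in\cH$ be the period point of $A$. Let $N\geqslant1$, and suppose given a flag $W_\ell\subset L_\ell$ for each $\ell\mid N$. For $t\mid N$ define a lattice $L_t\subset V$ by
\[L_t\otimes\Z_\ell=t^{-1}W_\ell+W_\ell^\perp+tL_\ell\quad(\ell\mid N),\qquad L_t\otimes\Z_\ell=L_\ell\quad(\ell\nmid N),\]
where $L_\ell$ always stands for $L\otimes\Z_\ell$. Put $A_t=(V\otimes\R)/L_t$, and $\Gamma_t(q)=\Gamma(L_t,N_0q^2)$ for $q\geqslant1$.

\begin{lemma}\label{chain}
Let $t\tau\mid N$.
\begin{enumerate}
\item The lattice $L_t$ is self-dual, so $A_t$ is of Picard type. We have $\tau L_t\subset L_{t\tau}\subset\tau^{-1}L_t$, and $\tau L_t\not\subset\fp L_{t\tau}$ for every prime $\fp$ of $M$. If $\tau\mid q$, then $\Gamma_t(q)\subset\Gamma_{t\tau}(1)$.
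\item The orbit of $L_{t\tau}$ under $\Gamma_t(q)$ has at least $\tau^2/(4DN_0q^2)$ elements.
\item Suppose that $A$ is defined over $k$, that the flags are $k$-rational in $A[N^2]$, and that $t$ divides $N'=N/\gcd(N,N_0)$. Then $A_t$ is defined over $k$ and $k(A_t[N_0])\subset k(A[N_0])$. For $\ell\mid N'$, the group $\Gal_k$ acts on the $\ell$-parts of $A[N_0]$ and $A_t[N_0]$ by block triangular matrices with the same diagonal blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\mid N$ write $L_\ell=W_\ell\oplus L^0\oplus L^1$ with $W_\ell^\perp=W_\ell\oplus L^0$. Then
\begin{equation}\label{blocks}
L_t\otimes\Z_\ell=t^{-1}W_\ell\oplus L^0\oplus tL^1.
\end{equation}
This lattice is integral and has the same volume as $L_\ell$, so it is self-dual. The same construction, applied to $L_t$, the flags $t^{-1}W_\ell$ and the divisor $\tau$, gives $L_{t\tau}$. In (i) and (ii) we may therefore take $t=1$.

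The inclusions of lattices in (i) are clear, and they imply the inclusion of groups. Let $e$ generate a line in $W_\ell$, and choose $v\in L_\ell$ with $(e,v)=1$. Then $(\tau^{-1}e,\tau v)=1$, so $\tau v\notin\fp L_\tau\otimes\Z_\ell$ for $\fp\mid\ell$. This proves (i).

For (ii), the vector $v'=2v-(v,v)e$ is isotropic and $(e,v')=2$. For $j\in N_0q^2\Z$, let $\gamma_j\in\SU(V)(\A_f)$ be the transvection $y\mapsto y+j\delta(y,v')v'$ at each $\ell\mid N$, and the identity elsewhere. By strong approximation $\gamma_j$ lies in the closure of $\Gamma_1(q)$. If $\gamma_j$ stabilizes $L_\tau$, then $(\gamma_j\tau^{-1}e,\tau^{-1}e)=4j\delta/\tau^2$ is integral, so $\tau^2\mid4Dj$. As $j\mapsto\gamma_j$ is a homomorphism, (ii) follows.

For (iii), an element $\sigma\in\Gal_k$ is a similitude stabilizing $W_\ell$ modulo $N^2$, so it also stabilizes $W_\ell^\perp$ modulo $N^2$. Its blocks below the diagonal are thus divisible by $N^2$. Passing to \eqref{blocks} leaves the diagonal blocks unchanged, multiplies the upper ones by $t$ or $t^2$, and divides the lower ones by $t$ or $t^2$. For $\ell\mid N'$ the lower blocks remain divisible by $N_0$ in $\Z_\ell$. For $\ell\nmid N'$ the lattice is unchanged at $\ell$.
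\end{proof}

\subsection{Degrees and heights}\label{ss:heights}
Embed the minimal compactification $Y^*$ of $Y$ in a projective space over $k_0$ by a power $\cL$ of the Hodge bundle. Embed $E$ as a Weierstrass cubic, and products by Segre maps. Let $h$ denote the absolute logarithmic Weil height, and $\hat h$ the associated N\'eron--Tate height on a power of $E$. Only powers with exponent at most $2^n$ will occur.

Let $Z$ be an irreducible closed subvariety over $\Qb$ of one of these spaces. Its essential minimum $\mu(Z)$ is the infimum of the real $B$ such that the points of height at most $B$ are dense in $Z$. With $k_0(Z)$ denoting its field of definition, put
\[\|Z\|=\max\{2,\ \deg Z,\ \mu(Z),\ [k_0(Z):k_0]\}.\]
For $Z\subset Y$ we use its closure. We now collect the estimates we need.

\smallskip
\noindent(a) {\it Intersections.} By Zhang \cite[Thm.~5.2]{zhang}, $1+\mu(Z)$ is comparable to $1+h(Z)/\deg Z$, where $h(Z)$ is the projective height of $Z$. In particular only finitely many $Z$ have $\|Z\|$ below a given bound. The geometric and arithmetic B\'ezout theorems \cite[Thm.~3]{philippon} show that the components $Z$ of $Z_1\cap Z_2$ have total degree at most $\deg Z_1\deg Z_2$, and satisfy
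\begin{equation}\label{bezout}
\mu(Z)\leqslant c\,\deg Z_1\deg Z_2\,(1+\mu(Z_1)+\mu(Z_2)).
\end{equation}
Hence $\|Z\|\leqslant(\|Z_1\|\,\|Z_2\|)^c$. Projecting $Z$ to a factor, or taking its product with a fixed variety, replaces $\|Z\|$ by at most $\|Z\|^c$.

\smallskip
\noindent(b) {\it Points.} By \cite[Lemmas~3 and~5]{faltings}, $h(y)$ is a fixed multiple of the stable Faltings height of $A_y$ up to $O(\log(2+h(y)))$, and an isogeny of degree $d$ changes the latter height by at most $\frac12\log d$. So if there is an isogeny $A_y\to A_{y'}$ of degree $d$, and $f\in\cF$ is defined at $y'$, then
\begin{equation}\label{pointwise}
h(y')\leqslant c\,(1+h(y)+\log d),\qquad \hat h(f(y'))\leqslant c\,(1+h(y')).
\end{equation}

\smallskip
\noindent(c) {\it Hecke translates.} Let $Y_\tau$ classify the triples $(y,y',\varphi)$, where $\varphi:A_y\to A_{y'}$ is an $\cO$-linear isogeny pulling back the polarization to $\tau^2$ times the polarization. Both projections to $Y$ are finite \'etale of degree at most $(2\tau)^c$. They extend to finite maps of minimal compactifications, under which the two pullbacks of $\cL$ agree. Call $\varphi$ {\it primitive} if it kills no $A_y[\fp]$; this is an open and closed condition. For $Z'\subset Y$ irreducible, let $T_\tau(Z')$ be the set of $y$ admitting a primitive $(y,y',\varphi)\in Y_\tau$ with $y'\in Z'$. By the projection formula and \eqref{pointwise}, each component $Z$ of $T_\tau(Z')$ has
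\[\dim Z=\dim Z',\qquad\|Z\|\leqslant(\tau\|Z'\|)^c.\]

\smallskip
\noindent(d) {\it The estimates of Masser and W\"ustholz.} Let $z\in Y(K)$ with $K$ a number field, and put $B=2+h(z)+[K:\Q]$. If $A''$ is $K$-isogenous to $A_z$, there is an isogeny $A_z\to A''$ of degree at most $B^c$ (\cite{MW2}, \cite[Thm.~1.4]{GaR}). The group $\End(A_{z,\Qb})$ is generated by elements of Rosati norm at most $B^c$ (\cite{MW1}; see also \cite{masser}).

\smallskip
\noindent(e) {\it Small points.} For $X$ irreducible in a power of $E$, let $X^\circ$ be the complement in $X$ of all the positive-dimensional translates of abelian subvarieties contained in $X$. By David and Philippon \cite{DP}, there is a constant $c$ such that $X^\circ$ has at most $(2\deg X)^c$ points with $\hat h\leqslant(2\deg X)^{-c}$.

\subsection{Subvarieties and their Hecke translates}
We call a point of $Y$ Hodge generic if its abelian variety is. The following lemma is modeled on Masser's specialization theorem \cite{masser}.

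\begin{lemma}\label{specialize}
If an irreducible $Z\subset Y$ contains a Hodge generic point, then its smooth locus contains a Hodge generic point $z$ with $\|z\|\leqslant\|Z\|^c$.
\end{lemma}

\begin{proof}
Let $S_\tau\subset Y$ be the set of $y$ admitting a triple $(y,y,\varphi)\in Y_\tau$ with $\varphi\notin\cO$. The triples $(y,y,\varphi)$ with $\varphi\in\cO$ form an open and closed subset of $Y_\tau$, and $S_\tau$ is the intersection of the diagonal with the image of its complement in $Y\times Y$. So $S_\tau$ is closed, of total degree at most $(2\tau)^c$. It contains no Hodge generic point.

We claim that a point $z\in Y(\Qb)$ which is not Hodge generic lies in $S_\tau$ for some $\tau\leqslant\|z\|^c$. By (d) there is an endomorphism $w\notin\cO$ of norm at most $\|z\|^c$. Write $*$ for the Rosati involution. The element $w'=\delta w-w\delta$ is $\cO$-antilinear, so it is not an isogeny, as $n\ne1$. If $w'\ne0$, put $w_1=w'^*w'$. If $w'=0$, let $w_1$ be one of $w+w^*$ and $\delta(w-w^*)$ which is not in $\Z$. In both cases $w_1$ is $\cO$-linear, symmetric and not a scalar. Then $\tau=\deg(1-\delta w_1)$ and $\varphi=\tau(1+\delta w_1)(1-\delta w_1)^{-1}$ prove the claim.

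We may assume that $\dim Z>0$. Let $H\geqslant\|Z\|$. In the closure $Z^*$ of $Z$, consider the union of the boundary, the singular locus and the sets $Z\cap S_\tau$ with $\tau\leqslant H$. It is a proper closed subset of total degree at most $H^c$. Cut $Z^*$ and this subset successively by $\dim Z$ hyperplanes, each containing no component obtained so far. The hyperplanes can be chosen with integer coefficients at most $H^c$. We obtain a point $z\in Z$ outside the subset, with $\|z\|\leqslant\|Z\|^c\log(2H)$ by \eqref{bezout}. If $H$ is a large enough fixed power of $\|Z\|$, the claim shows that $z$ is Hodge generic.
\end{proof}

\begin{prop}\label{hecke}
Let $Z,Z'\subset Y$ be irreducible closed subvarieties over $\Qb$ of the same dimension $d<n$, and suppose that $Z$ contains a Hodge generic point. If $Z\subset T_\tau(Z')$, then $\tau\leqslant(\|Z\|\,\|Z'\|)^c$.
\end{prop}

\begin{proof}
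Put $\Delta=\|Z\|\,\|Z'\|$, and let $K$ be a common field of definition with $[K:k_0]\leqslant\Delta$. Choose $z\in Z(\C)$ generic over $\Qb$, and a primitive $(z,z',\varphi)\in Y_\tau$ with $z'\in Z'$. Then $z'$ is generic in $Z'$ over $\Qb$, and both points are Hodge generic. Let $L=\rH_1(A_z,\Z)$ and $V=L\otimes\Q$, and let $x\in\cH$ be the period point. By means of $\tau^{-1}\varphi$ we view $L'=\rH_1(A_{z'},\Z)$ as a self-dual lattice in $V$. Primitivity says that
\begin{equation}\label{far}
\{a\in M: aL\subset L'\}=\tau\cO.
\end{equation}
We will find a lattice which is close to a multiple of $L$ and to a multiple of $L'$.

Let $\widetilde Z\subset\cH$ be the irreducible component through $x$ of the inverse image of $Z$. Let $\Pi$ and $\Lambda$ be its stabilizers in $\Gamma(L,N_0)$ and in $\rU(V)(\Q)$. We claim that $M^1\Pi$ has finite index in $\Lambda$. If $d=0$, then $\Lambda=M^1$. Let $d>0$. The group $\Pi$ contains the monodromy group of the smooth locus of $Z$, which is infinite. The derived Mumford--Tate group of $A_z$ is $\SU(V)$ by \cite[Thm.~3]{ribet}, so $\Pi$ is Zariski dense in $\SU(V)$ by \cite[Thm.~1]{andre}. The Lie algebra of the stabilizer of $\widetilde Z$ in $\mathrm{PU}(n,1)$ is therefore an ideal. As $\widetilde Z\ne\cH$, this stabilizer is discrete. Since $\Pi\backslash\widetilde Z$ has finite volume, $\Pi$ has finite index in it, proving the claim.

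Let $\cX$ be the set of self-dual lattices $L_1\subset V$ such that $\bigwedge^gL_1$ equals $\bigwedge^gL$ or $\bigwedge^gL'$, and such that $u_{L_1,\eta_1}(x)\in Z\cup Z'$ for some level structure $\eta_1$. It contains $L$ and $L'$. We show that it is finite.

Suppose that $u_1=u_{L_1,\eta_1}$ and $u_2=u_{L_2,\eta_2}$ both send $x$ into $Z$. Then $u_i(\widetilde Z)$ is a component of a Hecke translate of $Z$, and $u_i(x)$ is generic in it over $\Qb$. So $u_i(\widetilde Z)=Z$. The two maps uniformize the same component of $Y$, so some $\gamma\in\rU(V)(\Q)$ carries $(L_1,\eta_1)$ to $(L_2,\eta_2)$, and $u_2=u_1\circ\gamma^{-1}$. Both $\widetilde Z$ and $\gamma^{-1}\widetilde Z$ are components of $u_1^{-1}(Z)$. After changing $\gamma$ by an element of $\Gamma(L_1,N_0)$ we therefore have $\gamma\in\Lambda$. The same argument applies to $Z'$, and shows that $\cX\subset\Lambda L\cup\Lambda L'$. By the claim, $\cX$ is finite modulo $M^1$. The condition on $\bigwedge^gL_1$ makes it finite.

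The groups $\Aut(\C/K(z))$ and $\Aut(\C/K(z'))$ act on $V\otimes\A_f$, which is the adelic Tate module of both $A_z$ and $A_{z'}$. Each stabilizes a lattice, so their determinants and similitude factors are units. As $Z$ and $Z'$ are defined over $K$, each group permutes $\cX$. Hence both stabilize the lattice $L''=\sum_{L_1\in\cX}L_1$.

The subgroup $L''/L\subset A_z$ is thus defined over the function field $K(z)$ of $Z$. It extends to a finite \'etale subgroup scheme over the smooth locus of $Z$. Specialize it at the point $z_0$ given by Lemma~\ref{specialize}, and apply (d) to the quotient of $A_{z_0}$ by it. As $z_0$ is Hodge generic, the resulting isogeny is a scalar multiple of the quotient map. Transporting homology from $z_0$ to $z$, we find $a\in M^\times$ such that $aL\subset L''$, with index $i\leqslant\Delta^c$. In the same way $a'L'\subset L''$, with index $i'\leqslant\Delta^c$. Then $i'aL\subset a'L'$ with index at most $i\,i'^{2g}$, and \eqref{far} gives $\tau^{2g}\leqslant i\,i'^{2g}$.
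\end{proof}

\section{Uniform irreducibility and ranks}

We keep the notation of \S\ref{ss:chain}. For each $t\mid N$ choose a level structure $\eta_t$ on $A_t$. Put $u_t=u_{L_t,\eta_t}$ and $y_t=u_t(x)\in Y(\Qb)$. Choose also some $f_t\in\cF$ defined on the component of $y_t$; we assume that there is one. Let $\rho\geqslant1$ be an integer such that the points $f_t(y_t)$ generate a subgroup of $E(\Qb)$ of rank at most $\rho$.

Write $N=p_1p_2\cdots p_{\Omega(N)}$ with primes $p_1\leqslant p_2\leqslant\cdots$, and put $Q_m=p_1\cdots p_m$. The only properties of the sizes of these numbers that we use are
\begin{equation}\label{growth}
Q_{m+a}/Q_m\geqslant2^a,\qquad Q_{am}/Q_m\geqslant Q_m^{\,a-1}.
\end{equation}

\subsection{A lemma on differential forms}
The meromorphic $1$-forms on $\cH$ form an $n$-dimensional vector space over the field of meromorphic functions. The next lemma is a quantitative form of a density argument used by Clozel \cite{clozel} for products of holomorphic forms.

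\begin{lemma}\label{rigid}
Let $t\tau\mid N$. If a subspace $\cU$ of this vector space, with $0<\dim\cU<n$, is stable under both $\Gamma_t(q)$ and $\Gamma_{t\tau}(q')$, then $\tau\leqslant c\,q\,q'^c$.
\end{lemma}

\begin{proof}
The stabilizer $\Lambda$ of $\cU$ in $\SU(n,1)$ is closed and contains a lattice. By the Borel density theorem it is either discrete or the whole group. In the second case $\cU$ would define a homogeneous subbundle of the cotangent bundle, contradicting the irreducibility of the isotropy representation. So $\Lambda$ is discrete, and its covolume is bounded below by Kazhdan and Margulis \cite{KM}. Hence $[\Lambda:\Gamma_{t\tau}(q')]\leqslant c\,q'^c$. This bounds the orbit of $L_{t\tau}$ under $\Gamma_t(q)\subset\Lambda$, and we conclude by Lemma~\ref{chain}(ii).
\end{proof}

\subsection{Subvarieties produced by a small rank}
Here $A$ need not be Hodge generic.

\begin{prop}\label{first}
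There is an integer $m\leqslant c\rho$, independent of $A$ and $N$, with the following property. If $\Omega(N)\geqslant m$, then for each $t\mid N/Q_m$ the point $y_t$ lies on an irreducible $Z\subset Y$ with $\dim Z<n$ and $\|Z\|\leqslant Q_m^{\,c}$.
\end{prop}

\begin{proof}
Let $a,\beta\geqslant2$ be integers. We will choose first $a$ and then $\beta$, in terms of the fixed data only, and no constant in Steps 1--5 will depend on $\beta$. Put
\[m_j=a^{j+1}\beta\rho\quad(0\leqslant j\leqslant n),\qquad m=m_n,\qquad Q=Q_m,\qquad\tau_j=Q_{m_j}/Q_{m_{j-1}}.\]
Only the points $y_{tt'}$ with $t'\mid Q$ will be used. Replacing $L$ by $L_t$, we may therefore assume that $t=1$, and we write $y=y_1$. For $t'\mid Q$ put $F_{t'}=f_{t'}\circ u_{t'}:\cH\to E$. This map is invariant under $\Gamma_{t'}(1)$. We write $dF$ for the pullback by a map $F$ of a fixed non-zero invariant differential on $E$.

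\smallskip
{\it Step 1: the box principle.}
Let $\cV_j$ be the set of the $2^j$ products of distinct elements of $\{\tau_1,\dots,\tau_j\}$, and let $\cV=\cV_n$. Fix $v\in\cV$. The $\beta\rho$ points $F_{vQ_{ai}}(x)$, for $1\leqslant i\leqslant\beta\rho$, span a Euclidean space of dimension at most $\rho$ for the norm $\hat h^{1/2}$. By \eqref{pointwise} their norms are at most $R$, where $R^2=c\,(1+h(y)+\log Q)$. Their $(Q+1)^{\beta\rho}$ combinations with coefficients in $\{0,\dots,Q\}$ lie in a ball of radius $\beta\rho QR\leqslant Q^2R$. That ball contains at most $(1+Q^\beta)^\rho<(Q+1)^{\beta\rho}$ points at mutual distances greater than $2Q^{2-\beta}R$. So there are integers $e_{v,i}$, not all zero and with $|e_{v,i}|\leqslant Q$, such that the map
\[G_v=\sum_{i=1}^{\beta\rho}e_{v,i}\,F_{vQ_{ai}}\]
has $\hat h(G_v(x))\leqslant4Q^{4-2\beta}R^2$. Put $G=(G_v)_v:\cH\to E^{\cV}$ and $P=G(x)$. Then
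\begin{equation}\label{small}
\hat h(P)\leqslant c\,Q^{4-2\beta}\,(1+h(y)+\log Q).
\end{equation}

\smallskip
{\it Step 2: the graph.}
By Lemma~\ref{chain}(i), all our maps factor through $Y'=\Gamma_1(Q)\backslash\cH$. Let $\cG\subset Y^*\times E^{\cV}$ be the closure of the image of $(u_1,G)$, and let $X$ be its projection to $E^{\cV}$. Thus $\dim\cG=n$. We claim that $\|\cG\|\leqslant Q^c$, and hence $\|X\|\leqslant Q^c$.

The variety $Y'$ is a component of the moduli space of level $N_0Q^2$, so it is defined over an extension of $k_0$ of degree at most $Q^c$. The maps $u_{t'}:Y'\to Y$ are defined over the same field, being given by dividing by constant subgroups. The points of $Y'$ lying over points of height at most $c$ are dense, so $\mu(\cG)\leqslant Q^c$ by \eqref{pointwise}.

For the degree, note that $\cL$ is big. So for each $f\in\cF$ the class $c\cL-f^*\cO_E(1)$ is effective on a fixed smooth compactification of the source of $f$. Take a smooth compactification of $Y'$ on which all the $u_{t'}$ extend to morphisms to these. They pull back $\cL$ to the same nef class, again denoted $\cL$, and $\cL^n\leqslant Q^c$. By the Cauchy--Schwarz inequality, the class
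\[\beta\rho\,Q^2\sum_iF_{vQ_{ai}}^*\cO_E(1)-G_v^*\cO_E(1)\]
is represented by a semi-positive form. So if $\cM$ is the pullback of the hyperplane class by $(u_1,G)$, then $Q^c\cL-\cM$ is pseudo-effective. As $\cL$ and $\cM$ are nef, $\deg\cG\leqslant\cM^n\leqslant(Q^c\cL)^n$. This proves the claim.

\smallskip
{\it Step 3: $X$ has dimension $n$.}
First, the forms $dF_{vQ_{ai}}$, for fixed $v$, are linearly independent over $\C$. Otherwise some $dF_{vQ_{a(i+1)}}$, with $i\geqslant1$, would be a combination of the preceding ones. It would then be invariant under $\Gamma_v(Q_{ai})$ as well as under $\Gamma_{vQ_{a(i+1)}}(1)$. As $n\geqslant2$, Lemma~\ref{rigid} would give $Q_{a(i+1)}\leqslant c\,Q_{ai}$, which contradicts \eqref{growth} for $a$ large. Hence $dG_v\ne0$.

For $w$ a product of distinct elements of $\{\tau_{j+1},\dots,\tau_n\}$, let $\cU_j(w)$ be the span, over the meromorphic functions, of the $dG_{wv}$ with $v\in\cV_j$. These forms are invariant under $\Gamma_w(Q_{m_j})$, and
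\[\cU_j(w)=\cU_{j-1}(w)+\cU_{j-1}(w\tau_j).\]
By Lemma~\ref{rigid} and \eqref{growth}, for $a$ large and $1\leqslant j\leqslant n$,
\begin{equation}\label{none}
\begin{gathered}
\text{no subspace $\cU$ with $0<\dim\cU<n$ is stable}\\
\text{under both $\Gamma_w(Q_{m_{j-1}})$ and $\Gamma_{w\tau_j}(Q_{m_{j-1}})$.}
\end{gathered}
\end{equation}
We now fix $a$. By \eqref{none} the two summands above are distinct unless they have dimension $n$. Induction gives $\dim\cU_j(w)\geqslant j+1$ for $j\leqslant n-1$. In particular $\cU_{n-1}(1)$ and $\cU_{n-1}(\tau_n)$ both have dimension $n$, and so does $X$.

\smallskip
{\it Step 4: the stabilizer of $X$ in $E^{\cV}$ has order at most $Q^c$.}
Suppose that it is infinite. Then a non-zero invariant vector field is tangent to $X$. It lifts to a non-zero meromorphic vector field $\partial$ on $\cH$ such that every $dG_v(\partial)$ is constant. By Step 3 these equations for $v\in\cV_{n-1}$ already determine $\partial$, so $\partial$ is invariant under $\Gamma_1(Q_{m_{n-1}})$. The equations for $v\in\tau_n\cV_{n-1}$ also determine it, so it is invariant under $\Gamma_{\tau_n}(Q_{m_{n-1}})$. The annihilator of $\partial$ contradicts \eqref{none}.

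The stabilizer is therefore finite. It is contained in the intersection of $n+1$ general translates $X-P'$ with $P'\in X$, and this intersection is finite. So its order is at most $(\deg X)^{n+1}$.

\smallskip
{\it Step 5: $P$ lies on an irreducible $X'\subsetneq X$ with $\|X'\|\leqslant Q^c$.}
Suppose first that $(y,P)$ is not isolated in the fiber of $\cG$ over $P$. Fix a hyperplane $H$ containing no component of $Y^*$. The fiber is projective of positive dimension, so it meets $H\times E^{\cV}$. We take for $X'$ the projection of a suitable component of $\cG\cap(H\times E^{\cV})$.

Suppose next that $P\notin X^\circ$, so that $P+B\subset X$ for a non-zero abelian subvariety $B$. By Step 4 there is a torsion point $P'\in B$, of order at most $Q^c$, which does not stabilize $X$. We have $\|X-P'\|\leqslant Q^c$, and we take for $X'$ a component of $X\cap(X-P')$ through $P$.

In the remaining case $P\in X^\circ$, and $(y,P)$ is a component of $\cG\cap(Y^*\times\{P\})$. By \eqref{bezout},
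\[h(y)\leqslant Q^c\,(1+\hat h(P)).\]
For $\beta$ large, this and \eqref{small} give $h(y)\leqslant Q^c$, and then $\hat h(P)\leqslant Q^{c-2\beta}$. We fix $\beta$ so large that (e) applies to $P$. It then applies to all the conjugates of $P$ over $k_0(X)$, so there are at most $Q^c$ of them. We take $X'=\{P\}$.

\smallskip
Finally, a component of $\cG\cap(Y^*\times X')$ through $(y,P)$ has dimension less than $n$. Its projection to $Y^*$ gives the required $Z$, by (a).
\end{proof}

\subsection{Lowering the dimension}\label{ss:rank}

\begin{thm}\label{rank}
If $A$ is Hodge generic, then $\Omega(N)\leqslant c\rho$.
\end{thm}

\begin{proof}
We prove the following assertion by descending induction on $d$, for $-1\leqslant d\leqslant n-1$. There is an integer $m\leqslant c\rho$ such that, if $\Omega(N)\geqslant m$, then each $y_t$ with $t\mid N/Q_m$ lies on an irreducible $Z_t\subset Y$ with $\dim Z_t\leqslant d$ and $\|Z_t\|\leqslant Q_m^{\,c}$. For $d=n-1$ this is Proposition~\ref{first}. For $d=-1$ it says that $\Omega(N)<m$, which is the theorem.

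Assume the assertion for some $d\geqslant0$. Let $m'=am$, with $a$ a large constant, and suppose that $\Omega(N)\geqslant m'$. Put $\tau=Q_{m'}/Q_m$, and let $t\mid N/Q_{m'}$. Both $t$ and $t\tau$ divide $N/Q_m$. If $\dim Z_t<d$ there is nothing to do, so assume that $\dim Z_t=d$. By Lemma~\ref{chain}(i),
\[y_t\in Z_t\cap T_\tau(Z_{t\tau}).\]
If $Z_t\subset T_\tau(Z_{t\tau})$, then $\dim Z_{t\tau}=d$. As $y_t$ is Hodge generic, Proposition~\ref{hecke} gives $\tau\leqslant Q_m^{\,c}$. This contradicts \eqref{growth} for $a$ large. So a component $Z$ of the intersection through $y_t$ has dimension less than $d$. By (a) and (c) it satisfies $\|Z\|\leqslant Q_{m'}^{\,c}$.
\end{proof}

\subsection{Proof of the main theorems}
We treat together Theorem~\ref{C}(i), Theorem~\ref{C}(ii), Theorem~\ref{B} and Theorem~\ref{C}(iii). They correspond, in this order, to the four cases of Proposition~\ref{maps}.

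As there are finitely many lattices $L$ up to isometry, one choice of $N_0$ serves for all of them in case (i), and one choice of $b$ in cases (iii) and (iv). Take $N_0=D$ in case (ii), and $N_0=D\ell^b$ in cases (iii) and (iv). Every group $\Gamma$ of Proposition~\ref{maps} then contains $\Gamma(L,N_0)$. So there is a finite set $\cF$ such that, for every $(L,\eta)$ and every such $\Gamma$, some $f\in\cF$ has $f\circ u_{L,\eta}$ invariant under $\Gamma$. After translations we may assume that the members of $\cF$ are defined over $\Qb$. Let $k_0$ be as in \S\ref{ss:moduli}.

Let $A$ be of Picard type over $k\supset k_0$, with a $k$-rational flag in $A[N^2]$. In cases (iii) and (iv) we take $N=\ell^{\lfloor r/2\rfloor}$. Put $N'=N/\gcd(N,N_0)$. We may assume that $N'>1$. Define an extension $k'$ of $k$ as follows. In case (i) it is $k(A[N_0])$. In cases (ii) and (iii) it is $k(\varepsilon_A)$. In case (iv) it is the field cut out by $\nu\circ\alpha$, where $\alpha$ is the Galois action on the given line, and by the determinant and the spinor norm on $L/\fp L$ for all $\fp\mid D$. (The next paragraph shows that $\Gal_k$ acts on $L/\fp L$ by isometries.)

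Let $t\mid N'$. Let $\Gamma$ be the group attached by Proposition~\ref{maps} to $L_t$ and, in the last two cases, to the line $t^{-1}W_\ell$. Choose $f_t\in\cF$ with $f_t\circ u_t$ invariant under $\Gamma$. We claim that
\begin{equation}\label{rational}
f_t(y_t)\in E(k').
\end{equation}
For $\sigma\in\Gal_k$, the point $\sigma y_t=(A_t,\sigma\circ\eta_t)$ lies on the same component of $Y$ as $y_t$. So there is $\gamma\in\rU(L_t)$ acting on $L_t/N_0L_t$ as $\sigma$ does, and $\sigma y_t=u_t(\gamma^{-1}x)$. It suffices to show that $\gamma\in\pm\Gamma$ when $\sigma$ fixes $k'$.

In case (i) this follows from Lemma~\ref{chain}(iii). In the other cases, $\sigma$ has the same determinant and spinor norm on $L_t/\fp L_t$ as on $L/\fp L$, for $\fp$ above $p\mid D$. This is clear if $p\nmid t$. If $p\mid t$, then, $p$ being odd, we may choose the decomposition \eqref{blocks} so that $\mathrm{diag}(t^{-1},1,t)$ is unitary. By Lemma~\ref{chain}(iii), the two isometries then differ by a unipotent one. In cases (iii) and (iv), the same lemma shows that $\gamma$ stabilizes the line modulo $\ell^b$ and acts on it by $\alpha(\sigma)$. Now $\det\gamma=\pm1$. In cases (ii) and (iii), one of $\pm\gamma$ lies in $\SU(L_t)$, and $\xi$ takes the value $\varepsilon_A(\sigma)=1$ on it. In case (iv), the definition of $k'$ gives $\det\gamma=1$ and $\gamma\in\Gamma$. This proves \eqref{rational}.

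If $A$ is Hodge generic, Theorem~\ref{rank} applied to $N'$ now gives
\[\Omega(N)\leqslant\Omega(N_0)+c\,(1+\rk E(k')).\]
This proves Theorem~\ref{C}(i)--(ii) and Theorem~\ref{B}, whose last sentence is a special case of Theorem~\ref{C}(ii).

For Theorem~\ref{C}(iii) we replace $k$ by $kk_0$, and we may assume that $r\geqslant2b$. The extension $k'/k$ is abelian, of bounded $2$-power degree. At a place of semi-stable reduction not dividing $\ell D$, an element $\sigma$ of inertia satisfies $(\sigma-1)^2=0$ on the Tate modules at $\ell$ and at the primes dividing $D$. So it has odd order on each $L/\fp L$, and $\alpha(\sigma)\equiv1\pmod{\ell^b}$. Hence $k'/k$ is unramified at such a place, and \eqref{descent} concludes the proof.

It remains to prove the first assertion of Theorem~\ref{A}, where $A$ may have extra endomorphisms. The end of this argument follows \cite{DR}. We again replace $k$ by $kk_0$. By \eqref{rational} and \eqref{descent}, we can take $\rho$ bounded in terms of $\ell$, $k$ and $s$. Proposition~\ref{first} and (a) then show that, if $r$ is large, the point $y_1$ lies in a finite union of curves and points of $Y$, depending only on $\ell$, $k$ and $s$. Enlarge $k$ so that all of these are defined over it. The point $y_1$ is rational over $k(A[N_0])$, which has bounded degree over $k$.

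We apply \cite[Thm.~1.1]{CT2} to the smooth locus of each curve. It states that, for all but finitely many points of bounded degree, the $\ell$-adic Galois image of the fiber has bounded index in that of the generic fiber. The generic fiber is not CM, as the family is not isotrivial. A compact $\ell$-adic Lie group has only finitely many open subgroups of given index. Taking the remaining non-CM points into account, we obtain a finite list of groups acting on hermitian $\cO_\ell$-modules, such that the Galois image on $T_\ell A$ contains one of them. Each is the Galois image of a non-CM abelian $3$-fold of Picard type over a finitely generated field.

None of these groups stabilizes an isotropic line $W$. Otherwise it would stabilize $W\subset W^\perp$, with graded pieces of rank one. By the semi-simplicity theorem and the Tate conjecture, proved by Faltings \cite{faltings,FW}, the group would be abelian and the $3$-fold would be CM. By compactness there is an $r$ such that none of the groups stabilizes an isotropic line modulo $\ell^r$. This completes the proof of Theorem~\ref{A}.\qed

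\end{document}
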